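\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sh}{\mathbb S}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfb}{\mathbf b}
\newcommand{\wl}{\omega_{\log}}
\newcommand{\la}{\big\langle}
\newcommand{\ra}{\big\rangle}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\logDR}{logDR}
\DeclareMathOperator{\Br}{Br}
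\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}

\title[Untwisting leaky theories]{Untwisting leaky Hurwitz and Gromov--Witten theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a universal formula that removes pluricanonical twists. The value at $\wl^k$ of any class on the Picard stack is an explicit finite sum of pushforwards of its values at line bundles $\cO(\sum b_jq_j)$. In particular, every twisted logarithmic double ramification cycle and every $k$-leaky double Hurwitz descendant is a finite combination of its counterparts for $k=0$. We then consider leaky Gromov--Witten classes of an arbitrary smooth projective variety with a $\CC^*$-action. In all genera, and without semisimplicity, we show that they are the ordinary Gromov--Witten classes with the dilaton shift moved by a Seidel operator. We also prove a reciprocity law: the twisted double ramification cycle is an untwisted one with a negative number of extra markings.
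\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many enumerative theories of curves have a version twisted by a power of the log canonical bundle. This paper shows that the twisted version can be recovered from the untwisted one, by a formula which does not depend on the theory.

\subsection{Twisted double ramification cycles and leaky Hurwitz numbers}
Fix $g\geq 0$ and $n\geq 1$ with
\[
N:=2g-2+n>0 .
\]
For $\bfx\in\ZZ^n$ with $|\bfx|=kN$, the double ramification cycle $\DR_g(\bfx)\in\CH^g(\Mbar_{g,n})$ is the virtual class of the curves on which
\begin{equation}\label{eq:L}
\wl^{k}\Big(-\sum_{i=1}^n x_ip_i\Big)
\end{equation}
is trivial. It lifts to a class $\logDR_g(\bfx)$ on a log blowup of $\Mbar_{g,n}$ \cite{Hol21,MW20,HMPPS22}. Extending \cite{CMR22}, Cavalieri, Markwig and Schmitt \cite{CMS24} defined the \emph{$k$-leaky double Hurwitz descendants}
\[
\mathrm H_g(\bfx,\bfe)=\int \logDR_g(\bfx)\cdot\Br^c_g(\bfx)\cdot\psi_1^{e_1}\cdots\psi_n^{e_n},
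\qquad c=2g-3+n-|\bfe| .
\]
The branch class $\Br_g^c(\bfx)$ is recalled in Example \ref{ex:DR}.

For $k=0$ these are rubber Gromov--Witten invariants of $\PP^1$. For $k\neq0$ the rational function is replaced by a $k$-differential, and there is no longer a map to a fixed target. The leaky numbers nevertheless behave much like the ordinary ones, and one would like to know how the two theories are related.

\subsection{Leaky theories with other targets}
A meromorphic $k$-differential is a section of the $\PP^1$-bundle associated with $\wl^k$. More generally, let $X$ be a smooth projective variety with a $\CC^*$-action. A line bundle $L$ on a family of pointed curves defines an $X$-bundle $X_L$. The stable sections of $X_L$ give classes
\[
\Omega(L)(\alpha_1,\dots,\alpha_n),\qquad \alpha_i\in H^*_{\CC^*}(X),
\]
on the base of the family (Section \ref{sec:sections}). For $L=\cO$ these are the Gromov--Witten classes $\Omega_{g,n}$ of $X$. For the line bundle \eqref{eq:L} we call them the \emph{$k$-leaky Gromov--Witten classes}. Twists of this kind occur in gauged linear sigma models, where the action is called the $R$-charge \cite{FJR18,CJR21}. Unlike in those theories, our $\wl$ is pulled back from the stabilized curve.

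\subsection{Results}
Let $\pi_m\colon\Mbar_{g,n+m}\to\Mbar_{g,n}$ forget the last $m$ markings, which we denote by $q_1,\dots,q_m$, and put $\Psi_m=\psi_{n+1}\cdots\psi_{n+m}$. For $k\geq2$ and $\bfb\in\ZZ_{>0}^m$ define
\[
\gamma_k(\bfb)=\frac1{m!}\prod_{j=1}^m(-1)^{b_j+1}\binom{k+b_j-1}{b_j}.
\]

\begin{theorem}[Untwisting formula, see Theorem \ref{thm:general}]\label{thm:main}
Let $\Theta$ be any Chow or cohomology class on the Picard stack of prestable $n$-pointed curves of genus $g$, and let $k\geq 2$. Then on $\Mbar_{g,n}$
\[
\sum_{m\geq1}\ \sum_{\substack{\bfb\in\ZZ_{>0}^m\\|\bfb|=d}}\gamma_k(\bfb)\,
\pi_{m*}\Big(\Psi_m\cdot\Theta\big(\cO(\textstyle\sum_j b_jq_j)\big)\Big)=
\begin{cases}\Theta(\wl^k)&\text{if }d=kN,\\0&\text{if }d>kN.\end{cases}
\]
\end{theorem}

The class $\Theta$ need not be tautological, nor depend polynomially on the line bundle. Theorem \ref{thm:general} gives a formula for every $k\in\ZZ$, including $k=1$. Applied to the logarithmic double ramification cycle, it relates the two Hurwitz theories.

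\begin{theorem}\label{thm:hurwitz}
Let $k\geq 2$ and $|\bfx|=kN$. For every $c\geq0$,
\[
\logDR_g(\bfx)\Br_g^c(\bfx)=\sum_{m\geq 1}\sum_{\substack{\bfb\in\ZZ_{>0}^m\\|\bfb|=kN}}\gamma_k(\bfb)\,
\pi_{m*}\big(\Psi_m\logDR_g(\bfx,-\bfb)\Br^c_g(\bfx,-\bfb)\big),
\]
meaning that both sides have the same pushforward to every smooth log blowup of $\Mbar_{g,n}$. In particular,
\[
\mathrm H_g(\bfx,\bfe)=\sum_{m\geq 1}\sum_{\substack{\bfb\in\ZZ_{>0}^m\\|\bfb|=kN}}\gamma_k(\bfb)\,
\mathrm H_g\big((\bfx,-\bfb),(\bfe,1,\dots,1)\big).
\]
For arbitrary $k\in\ZZ$ the same holds with the sum of Theorem \ref{thm:general}.
\end{theorem}

The entries of $(\bfx,-\bfb)$ add up to zero, so no term on the right has a leak.

Theorem \ref{thm:main} also applies to leaky Gromov--Witten classes, but for these we prove more. Let $\star$ be the quantum product of $X$ and $\lambda$ the equivariant parameter. Let $\Sh_r$, for $r\in\ZZ$, be the shift operators of the action. They depend on a variable $z$ and count sections of $X$-bundles over $\PP^1$, so they are genus zero data. Put
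\[
v(z)=\Sh_{-k}(1)|_{\lambda=0},\qquad T(z)=z\big(1-v(z)\big),\qquad
\widetilde\alpha_i(z)=\Sh_{-x_i}(\alpha_i)|_{\lambda=0}.
\]

\begin{theorem}[Leaky Gromov--Witten theory]\label{thm:GW}
Let $X$ be any smooth projective variety with a $\CC^*$-action, and let $k\in\ZZ$ and $\bfx\in\ZZ^n$ be arbitrary. The series
\[
Z(t)=\sum_{m\geq0}\frac{t^m}{m!}\,\pi_{m*}\Omega_{g,n+m}\big(\widetilde\alpha_1(\psi_1),\dots,\widetilde\alpha_n(\psi_n),T(\psi_{n+1}),\dots,T(\psi_{n+m})\big)
\]
is a rational function of $t$, with denominator a power of $\det(1-t+t\,v(0)\star)$. It is regular at $t=1$, and
\[
\Omega\Big(\wl^k\big(-\textstyle\sum_i x_ip_i\big)\Big)(\alpha_1,\dots,\alpha_n)=Z(1).
\]
\end{theorem}

In Givental's language, the leak replaces the dilaton shift $-z\cdot1$ by $-z\,v(z)$. Thus the leaky and the ordinary ancestor invariants are derivatives of the same potential at two different points. When the quantum cohomology is semisimple, this gives a closed sum over stable graphs (Corollary \ref{cor:ss}).

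The argument for Theorem \ref{thm:GW} also yields a second formula for the twisted double ramification cycle.

\begin{theorem}[Reciprocity]\label{thm:rec}
Let $k\in\ZZ$ and $|\bfx|=kN$. The class
\[
C(m)=\frac1{m!}\,\pi_{m*}\Big(\Psi_m\cdot\DR_g\big(x_1-k(m+N),x_2,\dots,x_n,\underbrace{k,\dots,k}_{m}\big)\Big),
\]
which involves only an untwisted cycle, is a polynomial in $m\geq0$. This polynomial vanishes at $m=-1,\dots,-(N-1)$, and
\[
\DR_g(\bfx)=(-1)^{N-1}\,C(-N).
\]
\end{theorem}

All four theorems have the same source. After a base change which is injective on Chow groups and cohomology, $\wl$ has a divisor $K$ that avoids all nodes and markings, and for $k\geq2$ the bundle $\wl^k$ has an effective one. We show that a forgetful pushforward against $\Psi_m$ amounts to placing insertions at the points of $K$ (Proposition \ref{prop:key}). Since $K$ has finitely many points, infinite series of such pushforwards become finite products.

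\subsection{Current landscape and future directions}
The closest earlier results are the following.
\begin{itemize}
\item Pixton's formula for $\DR_g(\bfx)$ was proved in \cite{JPPZ17} for $k=0$ and in \cite{BHPSS23} for all $k$. It was lifted to $\logDR_g(\bfx)$ in \cite{HMPPS22}. We use it only for Theorem \ref{thm:rec}.
\item Descendants of $\DR_g(\bfx)$ are studied in \cite{BSSZ15,CSS21}. For leaky numbers there are tropical formulas and piecewise polynomiality \cite{CMR22,CMS24}, one-part formulas \cite{CMS25}, and results on topological recursion \cite{HK26}. These works compute within the leaky theory.
\item Pushforwards against $\Psi_m$ define the translation action on cohomological field theories \cite{KMZ96,Tel12,PPZ15}. Twisting by $\kappa$-type characteristic classes is known to change the dilaton shift \cite{Ton14}. Theorem \ref{thm:GW} is a nonlinear counterpart, in which the moduli space itself changes. For semisimple theories, rationality in the dilaton shift follows from Givental's formula \cite{CI15}.
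\item Shift operators \cite{BMO11,Iri17} lift the Seidel representation \cite{Sei97}. Lemma \ref{lem:shift} is a version for families of the familiar degeneration argument for these operators.
\end{itemize}
Letting the extra points collide is an idea borrowed from Hassett's spaces \cite{Has03} and from quasimap wall-crossing \cite{CK20}. Its combination with canonical divisors avoiding the nodes appears to be new.

Our formulas have signs, so they do not exhibit leaky numbers as cardinalities. Two cases that we do not treat are fractional twists and gauged linear sigma models with a superpotential.

\section{Background}

\subsection{Conventions}
We work over $\CC$ with rational coefficients. We write $A^*$ for either Chow or singular cohomology, and $A_*$ for Chow groups or Borel--Moore homology. The two are identified on smooth spaces.

Let $M$ be $\Mbar_{g,n}$ or a smooth log blowup of it. A \emph{base} is a smooth quasi-projective scheme $B$ with a morphism to $M$. It carries a stable curve $\pi\colon C\to B$ with markings $p_1,\dots,p_n$. Let $Z\subset C$ be the subscheme of nodes, given by $x=y=0$ in a local chart $xy=f$. Put
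\[
W=Z\cup p_1\cup\dots\cup p_n,\qquad U=C\smallsetminus W .
\]
Since $n\geq1$, the subscheme $W$ meets every component of every fibre.

Let $M_m=M\times_{\Mbar_{g,n}}\Mbar_{g,n+m}$. The locus $M_m^\circ\subset M_m$ where forgetting the $q_j$ contracts no component is open and smooth. A morphism $B\to M^\circ_m$ over $M$ is a tuple of $m$ pairwise disjoint sections of $U\to B$.

\subsection{Classes on the Picard stack}
Let $\Lambda$ be a commutative $\QQ$-algebra.

\begin{definition}
A \emph{Picard class} over $M$ assigns a class $\Theta(L)\in A^*(B)\otimes\Lambda$ to every smooth Deligne--Mumford stack $B$ of finite type over $M$ and every line bundle $L$ on its curve. We require $\Theta(L)$ to depend only on the isomorphism class of $L$ and to commute with pullback.
\end{definition}

Every operational class on the Picard stack is an example.

\begin{example}\label{ex:DR}
Let $\mathrm{Rub}_M\to M$ be the stack of Marcus and Wise \cite{MW20}. It parameterizes piecewise linear functions on the tropicalized curve, up to constants, with slope zero on the legs and with totally ordered values at the vertices. It has a proper Abel--Jacobi map $\mathrm{aj}$ to the relative Picard space of total degree zero, which is smooth over $M$. Recording the subdivided target gives a map $\mathsf t$ to the stack $\mathsf{Ex}$ of expansions. Let $T_c\subset\mathsf{Ex}$ be the closed stratum of codimension $c$.

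For $L$ of degree zero, let $\mathcal H^c(L)$ be the Gysin pullback of
\[
\mathrm{aj}_*\big(\mathsf t^*[T_c]\cap[\mathrm{Rub}_M]\big)
\]
along the map defined by $L$. In other degrees put $\mathcal H^c(L)=0$. This is a Picard class.

For the line bundle \eqref{eq:L}, the pullback of $\mathrm{aj}$ is the logarithmic double ramification locus, and the Gysin pullback of $[\mathrm{Rub}_M]$ is its virtual class \cite{Hol21,MW20,BHPSS23}. On this locus $\Br^c_g(\bfx)$ is $\mathsf t^*[T_c]$ \cite[Definition 1.1 and Proposition 2.4]{CMS24}. Hence the value of $\mathcal H^c$ at \eqref{eq:L} is the pushforward of $\logDR_g(\bfx)\Br_g^c(\bfx)$ to $M$.

The markings enter this construction only through $L$, and the curve over $M_m^\circ$ is pulled back from $M$. Therefore, if $|\bfb|=|\bfx|$, the pushforward of $\logDR_g(\bfx,-\bfb)\Br^c_g(\bfx,-\bfb)$ to $M_m$ restricts on $M_m^\circ$ to $\mathcal H^c\big(\cO(\sum b_jq_j-\sum x_ip_i)\big)$.
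\end{example}

\section{Pluricanonical divisors away from the nodes}

We use two kinds of base change between smooth connected spaces. Pullback along a proper, surjective, generically finite morphism is injective on $A^*$, by the projection formula. Pullback along an affine bundle is bijective, and every quasi-projective variety carries an affine bundle whose total space is affine \cite{Jou73}. We call a composition of such morphisms a \emph{cover}.

\begin{lemma}\label{lem:orient}
There is a cover $B\to M$, with $B$ affine, such that $\wl|_W$ has a nowhere vanishing section $\theta$.
\end{lemma}

\begin{proof}
Along the markings we use the residue. Let $\widetilde Z\to Z$ be the \'etale double cover of branches. A section of it trivializes $\wl|_Z$, by the residue along the chosen branch. So it suffices to find such a section.

Choose a smooth projective variety $B$, surjective and generically finite over $M$, with a dense open subset $B^\circ$ over which the fibres are smooth and the local system $H_1(C_b,\ZZ/3)$ is constant, with fibre $H$. A point of $\widetilde Z$ gives a chart $xy=f$ with a preferred coordinate $x$. This defines an oriented loop $|x|=\epsilon$ in the nearby smooth fibres. Small balls in $B$ meet $B^\circ$ in connected sets, so the class of this loop is a well-defined, locally constant function $\widetilde Z\to H$. It changes sign when the branches are exchanged, and it is nonzero exactly at nonseparating nodes.

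Choose one element from each pair $\pm h\neq0$ in $H$. This selects a branch at every nonseparating node. At a separating node, select the branch on the side of $p_1$. The selected branches form an open and closed subset of $\widetilde Z$, which is the required section. Finally, replace $B$ by an affine bundle with affine total space.
\end{proof}

A \emph{split divisor} is an integer combination of sections of $U\to B$. The sections may meet each other.

\begin{lemma}\label{lem:exist}
Let $B$ be a connected affine base with a section $\theta$ as above. Let $q_1,\dots,q_r$ be disjoint sections of $U$, put $\omega'=\wl(\sum q_i)$, and let $j\geq2$. After passing to an affine cover, $(\omega')^j$ has a section which restricts to $\theta^j$ on $W$ and whose zero divisor is split and disjoint from the $q_i$.
\end{lemma}

\begin{proof}
Let $W'=W\cup q_1\cup\dots\cup q_r$. The image of $\Omega^1_{C/B}\to\omega_{C/B}$ is $I_Z\,\omega_{C/B}$. Hence $I_{W'}(\omega')^j$ is a quotient of $\Omega^1_{C/B}\otimes(\omega')^{j-1}$. On a fibre with normalization $\nu\colon\widetilde C_b\to C_b$, the sheaf $\Omega^1_{C_b}$ modulo torsion is $\nu_*\omega_{\widetilde C_b}$. Therefore
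\[
H^1\big(C_b,\Omega^1_{C_b}\otimes(\omega')^{j-1}\big)=H^1\big(\widetilde C_b,\omega_{\widetilde C_b}\otimes\nu^*(\omega')^{j-1}\big)=0,
\]
because $(\omega')^{j-1}$ has positive degree on every component. The functor $R^1\pi_*$ is right exact and commutes with base change, and $B$ is affine. Thus $H^1(C,I_{W'}(\omega')^j)=0$.

We can therefore find a section of $(\omega')^j$ which equals $\theta^j$ on $W$ and has residue $1$ along each $q_i$. It vanishes identically on no component of any fibre. Its zero scheme is thus finite and flat over $B$, say of degree $d$, and avoids $W'$. It splits after base change along the finite surjection $U^d_B\to\Sym^d_BU$. Resolve a component dominating $B$, and pass to an affine bundle with affine total space.
\end{proof}

If $D$ is split, then $\cO(D)$ is canonically trivial along $W$. We write $D\approx D'$ if there is an isomorphism $\cO(D)\cong\cO(D')$ respecting these trivializations.

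Let $D_j$ be the divisor given by Lemma \ref{lem:exist} for $r=0$. It is effective of degree $jN$. We put $D_0=0$ and
\[
K=D_3-D_2 .
\]
From now on we fix a cover of $M$ which carries $\theta$ and the finitely many $D_j$ that we need. By construction,
\begin{equation}\label{eq:K}
\cO(K)\cong\wl,\qquad \deg K=N,\qquad D_j\approx jK .
\end{equation}
Given disjoint sections $q=(q_1,\dots,q_r)$, the cases $j=2,3$ of the lemma give, on a further cover, a split divisor $K_q$ such that
\begin{equation}\label{eq:Kq}
K_q\approx K+\textstyle\sum_i q_i,\qquad\text{every section occurring in $K_q$ avoids the }q_i .
\end{equation}

\section{Insertions along a canonical divisor}

\begin{definition}\label{def:system}
Let $\cA$ be a commutative $\Lambda$-algebra. An \emph{insertion system} assigns a class
\[
\la P_1(q_1)\cdots P_m(q_m)\ra\in A^*(B)\otimes\Lambda
\]
to every base $B$, all sections $q_1,\dots,q_m$ of $U\to B$, not necessarily disjoint, and all $P_1,\dots,P_m\in\cA$. This class must be $\Lambda$-multilinear, independent of the order of the factors, and compatible with pullback. Moreover, a factor $1(q)$ may be omitted, and $P(q)P'(q)$ may be replaced by $(PP')(q)$.
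\end{definition}

\begin{example}\label{ex:system}
A Picard class $\Theta$ defines an insertion system for $\cA=\Lambda[S^{\pm1}]$ by
\[
\la S^{r_1}(q_1)\cdots S^{r_m}(q_m)\ra=\Theta\big(\cO(\textstyle\sum_j r_jq_j)\big).
\]
\end{example}

We extend insertion systems to formal power series coefficientwise. For a unit $E\in\cA$ and a split divisor $D=\sum d_iy_i$, we abbreviate $\prod_iE^{d_i}(y_i)$ to $E^D$.

\begin{lemma}[Moving lemma]\label{lem:move}
If $D\approx D'$, then $\la E^D\,Y\ra=\la E^{D'}Y\ra$ for every unit $E$ and every product $Y$ of further factors.
\end{lemma}

\begin{proof}
We may add the same split divisor to $D$ and $D'$ and compensate in $Y$. So assume that both have nonnegative coefficients, and let $d$ be their degree. They are then the zero divisors of sections $s,s'$ of a single line bundle, and $s|_W=s'|_W$ vanishes nowhere.

The section $(1-u)s+us'$ on $C\times\mathbb A^1$ also vanishes nowhere on $W\times\mathbb A^1$. As $W$ meets every component of every fibre, its zero scheme is finite and flat over $B\times\mathbb A^1$. It defines a morphism $h\colon B\times\mathbb A^1\to\Sym^d_BU$ to a smooth scheme.

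Now take $U^d_B$ as the base, with its universal sections $y_i$. The class $\la E(y_1)\cdots E(y_d)Y\ra$ is $S_d$-invariant, so it is the pullback of a class $\xi$ on $\Sym_B^dU$. The two sides of the asserted equality are the restrictions of $h^*\xi$ to $u=0$ and $u=1$. They agree by homotopy invariance.
\end{proof}

The next statement is the core of the paper. Its right side involves only insertions at distinct points, whereas its left side is a finite product.

\begin{proposition}\label{prop:key}
Let $P\in\cA$. For every $m\geq0$, let $\Theta_m\in A_*(M_m)\otimes\Lambda$ be a class whose pullback along every $B\to M_m^\circ$ is $\la P(q_1)\cdots P(q_m)\ra$. Then, after pullback to the cover carrying $K$,
\begin{equation}\label{eq:key}
\la(1-uP)^{-K}\ra=\sum_{m\geq0}\frac{u^m}{m!}\,\pi_{m*}(\Psi_m\cdot\Theta_m).
\end{equation}
\end{proposition}

\begin{proof}
We prove a stronger statement with $r$ additional points. Define a series of classes on $M_r$ by
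\[
F_r=\sum_{m\geq0}\frac{u^m}{m!}\,(M_{r+m}\to M_r)_*\big(\psi_{n+r+1}\cdots\psi_{n+r+m}\cdot\Theta_{r+m}\big).
\]
After multiplication by the $\psi$-class of a forgotten point, every other $\psi$-class agrees with its pullback. Hence, for the universal curve $\pi\colon M_{r+1}\to M_r$,
\begin{equation}\label{eq:F}
\partial_uF_r=\pi_*(\psi_{n+r+1}\cdot F_{r+1}).
\end{equation}

Put $E=1-uP$. Let $B$ be a connected affine base over our fixed cover, and let $q=(q_1,\dots,q_r)$ be disjoint sections of $U$. We also write $q$ for the corresponding morphism $B\to M_r^\circ$. Set
\[
G(q)=\la E^{-K-\sum q_i}\,P(q_1)\cdots P(q_r)\ra .
\]
We claim that $G(q)\equiv q^*F_r \pmod{u^l}$ for all $l$, $r$, $B$ and $q$. The case $r=0$ is \eqref{eq:key}.

For $l=1$ the claim is the hypothesis on $\Theta_r$. Assume it for $l$. To prove it for $l+1$ we may pass to a cover, so we may choose $K_q=\sum_a d_ay_a$ as in \eqref{eq:Kq}. By Lemma \ref{lem:move},
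\[
G(q)=\la E^{-K_q}P(q_1)\cdots P(q_r)\ra .
\]
We differentiate, using $\partial_uE^{-d}=d\,P\,E^{-d-1}$, and apply Lemma \ref{lem:move} once more:
\[
\partial_uG(q)=\sum_ad_a\la E^{-K_q-y_a}P(q_1)\cdots P(q_r)P(y_a)\ra=\sum_ad_a\,G(q,y_a).
\]
Each $y_a$ avoids the $q_i$, so the induction hypothesis applies to $(q,y_a)$. On the curve over $B$, the class $\psi_{n+r+1}$ is $c_1(\wl(\sum q_i))=c_1(\cO(K_q))$. Thus, modulo $u^l$,
\[
\partial_uG(q)\equiv\sum_ad_a\,(q,y_a)^*F_{r+1}=q^*\pi_*(\psi_{n+r+1}\cdot F_{r+1})=q^*\partial_uF_r ,
\]
where the last step is \eqref{eq:F}. The constant terms agree, so the claim holds modulo $u^{l+1}$.
\end{proof}

\section{Untwisting double ramification cycles and Hurwitz descendants}

\subsection{The universal formula}
Write $k=k_+-k_-$ with $k_\pm\in\{0,2,3,\dots\}$. For $k\geq2$ one can take $(k_+,k_-)=(k,0)$, and for $k=1$ one can take $(3,2)$. Define integers $\gamma_{b,b'}$ by
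\[
1-(1+t)^{-k_+}(1+t')^{-k_-}=\sum_{b,b'\geq0}\gamma_{b,b'}\,t^b(t')^{b'} .
\]
Since $\gamma_{0,0}=0$, the sum in the next theorem is finite.

\begin{theorem}\label{thm:general}
Let $\Theta$ be a Picard class over $M$. For each $\mathbf r\in\ZZ^m$, let $\Theta_{\mathbf r}$ be any class on $M_m$ which restricts to $\Theta(\cO(\sum r_jq_j))$ on $M_m^\circ$. Then
\begin{equation}\label{eq:general}
\sum_{m\geq0}\frac1{m!}\sum_{\substack{\bfb,\bfb'\in\ZZ_{\geq0}^m\\|\bfb|=d,\ |\bfb'|=d'}}\ \prod_{j=1}^m\gamma_{b_j,b'_j}\cdot\pi_{m*}\big(\Psi_m\cdot\Theta_{\bfb-\bfb'}\big)
\end{equation}
equals $\Theta(\wl^k)$ if $(d,d')=(k_+N,k_-N)$. It vanishes if $d>k_+N$ or $d'>k_-N$.
\end{theorem}

\begin{proof}
Take the insertion system of Example \ref{ex:system}, and extend scalars to $\Lambda[t,t']/(t,t')^l$ with $l>d+d'$. Put
\[
P=1-(1+tS)^{-k_+}(1+t'S^{-1})^{-k_-}=\sum_{b,b'}\gamma_{b,b'}\,t^b(t')^{b'}S^{b-b'} .
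\]
Expanding multilinearly, the classes $\Theta_{\mathbf r}$ provide classes $\Theta_m$ as in Proposition \ref{prop:key}. Both sides of \eqref{eq:key} are now polynomials in $u$, and we set $u=1$. The coefficient of $t^d(t')^{d'}$ on the right is \eqref{eq:general}. By \eqref{eq:K} and Lemma \ref{lem:move}, the left side is
\[
\la(1+tS)^{k_+K}(1+t'S^{-1})^{k_-K}\ra=\la(1+tS)^{D_{k_+}}(1+t'S^{-1})^{D_{k_-}}\ra .
\]
The divisors $D_{k_\pm}$ are effective. So this is a polynomial of degree at most $k_+N$ in $t$ and at most $k_-N$ in $t'$. Its coefficient of $t^{k_+N}(t')^{k_-N}$ is
\[
\Theta\big(\cO(D_{k_+}-D_{k_-})\big)=\Theta(\wl^k).
\]
Pullback to the cover is injective, so the identities hold on $M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:hurwitz}]
Theorem \ref{thm:main} is the case $(k_+,k_-)=(k,0)$, $d'=0$. For Theorem \ref{thm:hurwitz}, let $M$ be any smooth log blowup and take $\Theta(L)=\mathcal H^c(L(-\sum x_ip_i))$. Example \ref{ex:DR} identifies $\Theta(\wl^k)$ and provides the classes $\Theta_{\mathbf r}$. This proves the identity of cycles.

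Now multiply by $\psi_1^{e_1}\cdots\psi_n^{e_n}$ and integrate. We have $\Psi_m\,\pi_m^*\psi_i=\Psi_m\psi_i$. Adding a marking with exponent $1$ does not change $c=2g-3+n-|\bfe|$. This gives the identity of numbers.
\end{proof}

\begin{example}
Let $g=0$, $k=2$, $\bfx=(1,1,1,1)$ and $\bfe=0$. The tropical formula of \cite{CMS24} for $k=0$ gives the following ordinary descendants. The last row is the sum of $\gamma_2(\bfb)$ over the orderings of $\bfb$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\bfb$&$(4)$&$(3,1)$&$(2,2)$&$(2,1,1)$&$(1,1,1,1)$\\ \hline
descendant&$12$&$30$&$24$&$96$&$432$\\ \hline
coefficient&$-5$&$8$&$9/2$&$-6$&$2/3$\\ \hline
\end{tabular}
\end{center}
Thus $\mathrm H_0(\bfx,0)=-60+240+108-576+288=0$, in agreement with the vanishing in \cite[Theorem 1.6]{CMS24}.
\end{example}

\begin{example}
Let $g=n=1$, so that $\int\DR_1(k)=-\frac1{24}$ for all $k$. One has $\int\DR_1(a,-a)\psi_2=\frac{a^2-1}{24}$ and $\int\DR_1(2,-1,-1)\psi_2\psi_3=\frac4{24}$. For $k=2$ our formula reads $-3\cdot\frac3{24}+2\cdot\frac4{24}=-\frac1{24}$. For $k=1$ the sum in Theorem \ref{thm:main} would give $0$. So the condition $k_\pm\neq1$ cannot be dropped.
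\end{example}

\begin{example}
The vanishing part has content even for very simple systems. Take $\cA=\QQ[y]$ and define the insertions by the generating series
\[
\la \textstyle\prod_j e^{a_jy}(q_j)\ra=\exp\Big(\tfrac12\pi_*\big((\sum_ja_j[q_j])^2\big)\Big).
\]
At disjoint sections, $y^{2j}$ contributes $(2j-1)!!(-\psi)^j$ and odd powers contribute zero. Put $P=1-(1+ty)^{-2}$ and $u=1$. By \cite{KMZ96}, the right side of \eqref{eq:key} is $\exp(\sum_{j\geq1}s_jt^{2j}\kappa_j)$, where
\[
\exp\big(-\textstyle\sum_{j\geq1} s_jz^j\big)=\sum_{j\geq0}(2j+1)!!(-z)^j .
\]
The left side is $\la(1+ty)^{D_2}\ra$, which has degree at most $2N$ in $t$. So $\exp(\sum s_j\kappa_j)$ vanishes in $\CH^d(\Mbar_{g,n})$ for $d>2g-2+n$. These are the relations conjectured in \cite{KN24} and proved in cohomology in \cite{CGG22}.
\end{example}

\subsection{Reciprocity}
We use two known facts. First, for $L$ of degree zero, the class $\DR(L)$ is given by Pixton's formula \cite[Theorem 7]{BHPSS23}. In this formula $L$ enters only through $\pi_*(c_1(L)^2)$ and through constant terms of sums over weightings of graphs, which depend on the multidegree of $L$. Second, these constant terms are polynomials in the multidegree \cite[Theorem 4.1]{Spe24}; see also \cite{Pix23}.

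\begin{proof}[Proof of Theorem \ref{thm:rec}]
Take $M=\Mbar_{g,n}$ and define an insertion system for $\QQ[S^{\pm1}]$ by
\[
\la\textstyle\prod_jS^{r_j}(q_j)\ra=\DR\Big(\cO\big(\sum_i x_ip_i-kNp_1+k\sum_jr_j(q_j-p_1)\big)\Big).
\]
Since $\DR(L)=\DR(L^{-1})$, we have $\la S^{-K}\ra=\DR_g(\bfx)$. Proposition \ref{prop:key} with $P=S$ gives
\[
F(t):=\sum_{m\geq0}C(m)t^m=\la(1-tS)^{-K}\ra .
\]

By the two facts above, for fixed sections the insertions are polynomial in the $r_j$. So for $l\gg0$ the insertions at the sections occurring in $K$ factor through $\QQ[S]/(S-1)^l$. Hence $F(t)$ is a rational function whose only finite pole is $t=1$. At infinity,
\[
F(t)=(-t)^{-N}\la(S-t^{-1})^{-K}\ra=(-t)^{-N}\DR_g(\bfx)+O(t^{-N-1}).
\]
Therefore $F(t)=\sum_{j\geq N}a_j(1-t)^{-j}$ is a finite sum with $a_N=\DR_g(\bfx)$, and
\[
C(m)=\sum_{j\geq N}a_j\binom{m+j-1}{j-1}.
\]
The $j$-th binomial coefficient vanishes at $m=-1,\dots,-(j-1)$ and equals $(-1)^{j-1}$ at $m=-j$. The theorem follows.
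\end{proof}

\section{Leaky Gromov--Witten classes of arbitrary targets}

In this section $M=\Mbar_{g,n}$ and $A^*=H^*$.

\subsection{Stable sections}\label{sec:sections}
Let $V=H^*(X)$. The equivariant cohomology of $X$ is free over $\QQ[\lambda]$. We fix a graded identification $H^*_{\CC^*}(X)=V[\lambda]$ which preserves $1$ and is the identity modulo $\lambda$. For a line bundle $L$, let $X_L=L^\times\times_{\CC^*}X$. Equivariant classes induce classes on $X_L$, and $\lambda$ induces $c_1(L)$.

Choose a fixed point of $X$. It gives a reference section of every $X_L$. The \emph{degree} of any other section is its difference from this one, an element of $H_2(X,\ZZ)$ modulo torsion. Let $\Lambda$ be the Novikov ring of series $\sum c_\beta Q^\beta$ with finitely many terms of ample degree below any given bound.

Let $(C/B,p_1,\dots,p_n)$ be a projective family of prestable curves with $B$ smooth. Let $\mathfrak S\to B$ be the stack of maps $C'\to C_b$ of pointed prestable curves which contract some trees of rational curves and are isomorphisms elsewhere. If $C$ is stable, then $\mathfrak S\to B$ is a base change of the stabilization morphism, which is flat \cite[Proposition 3]{Beh97}. The general case reduces to this one by adding markings \'etale locally. The locus where $C'=C_b$ is a dense open copy of $B$.

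A \emph{stable section} of $X_L$ is a point of $\mathfrak S$ together with a stable map $f\colon C'\to X_L$ over $C$. Stable sections of degree $\beta$ form a Deligne--Mumford stack $\Gamma_\beta$, with a proper map $h$ to $B$. It has the perfect obstruction theory $(R\pi_*f^*T_{X_L/C})^\vee$ relative to $\mathfrak S$. We define
\[
\Omega(L)(\alpha_1,\dots,\alpha_n)=\sum_\beta Q^\beta\,h_*\Big(\prod_i\mathrm{ev}_i^*\alpha_i\cap[\Gamma_\beta]^{\mathrm{vir}}\Big)\in H^*(B)\otimes\Lambda .
\]
The coefficients lie in $\Lambda$ because a linearized ample bundle on $X$ induces a relatively ample bundle on $X_L\to C$.

We need three of the usual axioms. The proofs in \cite{Beh97} apply, for the reasons indicated.
\begin{enumerate}
\item[(G1)] The class $\Omega(L)$ commutes with base change, since $\mathfrak S\to B$ is flat. If $C$ is stable, then $\Omega(\cO)$ is the pullback of $\Omega_{g,n}$.
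\item[(G2)] A marking $q$ with insertion $1$ can be omitted. Indeed, the stack with this marking is the preimage of $q$ in the universal curve over the stack without it, and $\cO(q)$ has relative degree one.
\item[(G3)] If $C$ is obtained by gluing two families along a section $y$, then $\Omega(L)$ is the contraction of the classes of the two pieces with the diagonal of $X_L|_y\to B$. Indeed, the gluing map between the stacks $\mathfrak S$ is finite and birational, and the obstruction theories are related by the normalization sequence.
\end{enumerate}

\subsection{Shift operators}
Let $\mathcal V=(V\otimes\Lambda)[[\lambda,z]]$. An element of $\mathcal V$ can be inserted at a marking, with $z$ read as the $\psi$-class there.

Consider a $\PP^1$-bundle with disjoint sections $0$ and $\infty$, and the line bundle $L_0(r\infty)$ on it, where $L_0$ comes from the base. Let $\lambda=c_1(L_0)$ and let $z$ be the cotangent class at $\infty$. The universal base for these data is $B(\CC^*)^2$. We define $\Sh_r\alpha\in\mathcal V$ by inserting $\alpha$ at $\infty$ in the virtual class of stable sections, and pushing forward along evaluation at $0$. Up to conventions, this is the shift operator of \cite{BMO11,Iri17}. The line bundle has Chern class $\lambda-rz$ at $\infty$, so
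\begin{equation}\label{eq:semilinear}
\Sh_r(\lambda\alpha)=(\lambda-rz)\,\Sh_r\alpha .
\end{equation}
Thus $\Sh_r$ extends to a continuous $\Lambda[[z]]$-linear operator on $\mathcal V$.

\begin{lemma}\label{lem:shift}
For every line bundle $L$ and every marking $y$ with insertion $\alpha$,
\[
\Omega\big(L(ry)\big)(\dots,\alpha)=\Omega(L)(\dots,\Sh_r\alpha).
\]
Modulo $(\lambda,z)$, the operator $\Sh_r$ is quantum multiplication by an invertible element.
\end{lemma}

\begin{proof}
Blow up $C\times\mathbb A^1$ along $y\times0$, and let $\widetilde y$ be the strict transform of $y\times\mathbb A^1$. We obtain a prestable family over $B\times\mathbb A^1$, with the line bundle $L(r\widetilde y)$. Over $1\in\mathbb A^1$ it is $(C,L(ry))$. Over $0$ it is $(C,L)$ glued along $y$ to a $\PP^1$-bundle as above, with $L_0=L|_y$, $\infty=\widetilde y$ and $z=\psi_y$. The formula follows from (G1), homotopy invariance and (G3).

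Let $\overline{\Sh}_r$ be the reduction modulo $(\lambda,z)$. Apply the formula to $\PP^1$ with three markings, over a point. The isomorphism $\cO(rp_1)\cong\cO(rp_2)$ gives $\overline{\Sh}_r\alpha=\alpha\star\overline{\Sh}_r1$. The isomorphism $\cO(rp_1-rp_2)\cong\cO$ gives $\overline{\Sh}_r1\star\overline{\Sh}_{-r}1=1$.
\end{proof}

\subsection{Moving the dilaton shift}

\begin{proof}[Proof of Theorem \ref{thm:GW}]
By (G1), we can define an insertion system for $\cA=\Lambda[S^{\pm1}]$ by
\[
\la\textstyle\prod_jS^{r_j}(q_j)\ra=\Omega\Big(\cO\big(-k\sum_jr_jq_j-\sum_ix_ip_i\big)\Big)(\alpha_1,\dots,\alpha_n).
\]
By \eqref{eq:K}, the class $\la S^{-K}\ra$ is the pullback of the leaky class that we want to compute.

\emph{Step 1: the series $Z(t)$.} Suppose that the $q_j$ are disjoint. By (G2) we may regard them as markings with insertion $1$. Apply Lemma \ref{lem:shift} at all $n+m$ markings. The remaining line bundle is trivial, so $\lambda=0$ at every marking. For $P=1-S$ we find that $\la P(q_1)\cdots P(q_m)\ra$ is the pullback of
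\[
\Omega_{g,n+m}\big(\widetilde\alpha_1(\psi_1),\dots,\widetilde\alpha_n(\psi_n),1-v(\psi_{n+1}),\dots,1-v(\psi_{n+m})\big).
\]
Proposition \ref{prop:key} now gives, on the cover $B$ carrying $K$,
\begin{equation}\label{eq:Z}
Z(t)=\la(1-t+tS)^{-K}\ra .
\end{equation}

\emph{Step 2: finiteness.} Let $\chi$ be the characteristic polynomial of $v(0)\star$ on $V\otimes\Lambda$, and let $l>2\dim B$. We claim that an insertion over $B$ vanishes as soon as one of its factors lies in the ideal $(\chi(S)^l)$.

Let $q$ be the section carrying this factor. By multilinearity, we may assume that the insertion is $\chi(S)^l(q)$ times powers of $S$ at various sections, possibly including $q$. Together with the $x_ip_i$, these powers define a line bundle $L$. The section $q$ avoids the $p_i$, so we may make it a marking. By (G2) and Lemma \ref{lem:shift}, the insertion equals
\[
\Omega(L)\big(\alpha_1,\dots,\alpha_n,\chi(\Sh_{-k})^l\,1\big).
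\]
The other sections may meet $q$, since they enter only through $L$.

Filter $\mathcal V$ by giving $\lambda$ weight $1$ and $z$ weight $2$. By \eqref{eq:semilinear} and Lemma \ref{lem:shift}, the operator $\Sh_{-k}$ preserves the filtration and acts on the associated graded module as $v(0)\star$. By the Cayley--Hamilton theorem, $\chi(\Sh_{-k})$ raises the weight. So $\chi(\Sh_{-k})^l1$ involves only monomials $\lambda^az^b$ with $a+2b\geq l$. Such a monomial is pulled back from $H^{2a+2b}(B)=0$. This proves the claim.

\emph{Step 3: continuation to $t=1$.} By Step 2, the right side of \eqref{eq:Z} can be computed in the finite free $\Lambda$-algebra $\overline{\cA}=\Lambda[S]/(\chi^l)$. The element $S$ is invertible there, since $v(0)$ is invertible. The norm of $1-t+tS$ is $\Delta(t)^l$, where
\[
\Delta(t)=\det(1-t+t\,v(0)\star).
\]
Hence $1-t+tS$ is a unit in $\overline{\cA}[t,\Delta^{-1}]$.

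Since $\Delta(0)=1$, the ring $\Lambda[t,\Delta^{-1}]$ embeds in $\Lambda[[t]]$, and \eqref{eq:Z} lies in $H^*(B)\otimes\Lambda[t,\Delta^{-1}]$. Since $\Delta(1)$ is a unit, we may set $t=1$, and the value is $\la S^{-K}\ra$. Finally, $H^*(\Mbar_{g,n})\to H^*(B)$ is an injection of $\QQ$-vector spaces, so both conclusions hold on $\Mbar_{g,n}$.
\end{proof}

\begin{remark}\label{rem:equiv}
Suppose that a torus acts on $X$ and commutes with $\CC^*$. Then Theorem \ref{thm:GW} holds equivariantly, with the same proof: the equivariant parameters of the torus are included in $\Lambda$.
\end{remark}

Now suppose that the quantum cohomology is semisimple after extension of scalars, with pairing $\eta$ and idempotents $e_i$. In the setting of Remark \ref{rem:equiv}, this holds whenever the torus has finitely many fixed points, for instance for toric varieties and flag varieties. Let $R$ be the $R$-matrix of $X$, in the conventions of \cite{PPZ15}, and write
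\[
R^{-1}(z)v(z)=\sum_iu_i\exp\Big(-\sum_{j\geq1}a_{ij}z^j\Big)e_i .
\]

\begin{corollary}\label{cor:ss}
The $k$-leaky Gromov--Witten class is the sum over stable graphs $\Gamma$, weighted by $1/|\mathrm{Aut}\,\Gamma|$, of the boundary classes obtained by contracting
\begin{itemize}
\item the vector $R^{-1}(\psi_i)\widetilde\alpha_i(\psi_i)$ at the $i$-th leg;
\item the bivector $\big(\eta^{-1}-R^{-1}(\psi)\eta^{-1}R^{-1}(\psi')^\top\big)/(\psi+\psi')$ at each edge;
\item at each vertex of genus $h$ and valence $s$, the diagonal tensor with value
\[
\eta(e_i,e_i)^{1-h}\,u_i^{-(2h-2+s)}\exp\Big(\sum_{j\geq1}a_{ij}\kappa_j\Big)\quad\text{on }(e_i,\dots,e_i).
\]
\end{itemize}
\end{corollary}

\begin{proof}
With $v$ replaced by $1$, this is Teleman's formula for $\Omega_{g,n}$ \cite{Tel12}. Substitute it into $Z(t)$. A graph contributes zero, for dimension reasons, if one of its vertices becomes unstable when the last $m$ legs are removed. In the other graphs these legs act on the vertices as a further translation by $tR^{-1}(z)T(z)$. Hence $Z(t)$ is the stated sum with $v$ replaced by $1-t+tv$. That sum is rational in $t$ and regular at $t=1$, and Theorem \ref{thm:GW} applies.
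\end{proof}

\begin{example}
Let $X=\PP^1$, with $X_L$ the completion of $L$ and with the section at infinity as reference. Take $k=1$, $\bfx=0$ and $\alpha_i=1$. For dimension reasons, only the negative section contributes to $\Sh_{-1}1$. So $v=Q^{-1}H$, where $H$ is the point class.

The only stable section of $X_{\wl}$ of degree zero is the section at infinity. Its obstruction space $H^1(C,\wl^{-1})$ is the logarithmic tangent space of $\Mbar_{g,n}$. Hence the coefficient of $Q^0$ in $\int Z(1)$ is the orbifold Euler characteristic $\chi(\mathcal M_{g,n})$. For $(g,n)=(0,4)$, a direct genus zero computation gives
\[
\int_{\Mbar_{0,4}}Z(t)=\frac{-t^4}{\big(t^2-Q(1-t)^2\big)^3},
\]
whose value at $t=1$ is indeed $-1$. This should be compared with the Legendre-type transformation relating the Gromov--Witten theory of $\PP^1$ to the Gaussian matrix model; see \cite{Yan23}.
\end{example}

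\end{document}
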